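\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of finite perimeter and partial regularity\\
for the thin one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main regularity theorem of Engelstein, Kauranen,
Prats, Sakellaris and Sire for minimizers of the thin one-phase functional, in
every dimension and for every admissible weight. The positive phase has locally
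finite perimeter, with a bound independent of the minimizer, and the free
boundary is $C^{1,s}$ outside a closed set of dimension at most $n-3$.

Until now the perimeter bound was deduced from the partial regularity theory.
Here it follows from one explicit competitor, without blow-ups, monotonicity
formula or $\epsilon$-regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the free boundary in the weighted thin one-phase
problem. Write $x=(x',y)\in\R^n\times\R$, identify $\R^n$ with $\{y=0\}$, fix
$\beta\in(-1,1)$, and consider
\begin{equation}\label{eqJ}
\J(v,\Omega):=\int_\Omega|y|^\beta|\nabla v|^2\,dx+m(E(v)\cap\Omega),
\qquad E(v):=\{x'\in\R^n: v(x',0)>0\},
\end{equation}
where $m$ is Lebesgue measure on $\R^n$. We study non-negative local minimizers
$u$ which are even in $y$. The set $E(u)$ is the \emph{positive phase}, and
$F(u):=\partial_{\R^n}E(u)\cap\Omega$ is the \emph{free boundary}.

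\subsection*{The fractional one-phase problem and earlier results}

Caffarelli, Roquejoffre and Sire \cite{CRS} introduced \eqref{eqJ} as the local
form of the Bernoulli problem for $(-\Delta)^\alpha$, $\alpha=(1-\beta)/2$, and
proved optimal regularity and nondegeneracy of minimizers. Flat free boundaries
were shown to be $C^{1,\gamma}$ by De Silva and Roquejoffre \cite{DR} for
$\beta=0$, and by De Silva, Savin and Sire \cite{DSS} for all $\beta$. Allen
\cite{Allen} proved a monotonicity formula of Weiss type. Finite perimeter and
the bound $n-3$ for the singular set are due to De Silva and Savin \cite{DS}
when $\beta=0$, and to Engelstein, Kauranen, Prats, Sakellaris and Sire
\cite{EKPSS} in general. For other nonlocal kernels, Ros-Oton and Weidner
\cite{RW1,RW2} have obtained optimal regularity, improvement of flatness and
full regularity in the plane.

In the classical problem the perimeter can be bounded at the outset, either
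through the measure $\Delta u$ \cite{AC} or by comparing $u$ with $(u-t)_+$
\cite{Bucur}. In the thin problem these arguments have the wrong scaling, and
lead to the dimension $n-\alpha$ instead of $n-1$. The proofs in
\cite{DS,EKPSS} therefore estimate the singular set first, and then recover the
perimeter by compactness and an iterated covering. The resulting bound depends
on the energy of $u$. In \cite{EKPSS} this dependence is removed afterwards,
through a uniform nondegeneracy estimate, an analysis of the measure
$\dive(|y|^\beta\nabla u)$ and bounds for the Green function.

\subsubsection*{A direct approach}

We give a new proof of the following result, which is
\cite[Theorem 1.1]{EKPSS}. A point of $F(u)$ is called \emph{regular} if, near
it and in suitable orthonormal coordinates, $E(u)$ is the region above a $C^1$
graph. The regular points form the set $\mathcal R(u)$, and
$\Sigma(u):=F(u)\setminus\mathcal R(u)$ is the \emph{singular set}.

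\begin{theorem}[Main regularity theorem]\label{theoMain}
Let $u$ be a non-negative, even local minimizer of $\J$ in
$B_1\subset\R^{n+1}$ with $0\in F(u)$.
\begin{enumerate}
\item $E(u)$ has locally finite perimeter in $B_1'$. For every $\theta<1$,
\[
\mathcal H^{n-1}(F(u)\cap B_\theta')=\Per(E(u);B'_\theta)\le C(n,\beta,\theta).
\]
\item $\mathcal R(u)$ is open in $F(u)$. There is $s=s(n,\beta)>0$ such that,
in a neighborhood of each regular point, $F(u)$ is the graph of a function with
$C^{1,s}$ norm at most $1$.
\item $\Sigma(u)$ is empty if $n\le2$, discrete if $n=3$, and of Hausdorff
dimension at most $n-3$ if $n\ge3$.
\end{enumerate}
\end{theorem}

The main new step is an estimate whose proof uses only the definition of a
minimizer.

\begin{theorem}\label{theoPer}
If $u$ is a non-negative, even local minimizer of $\J$ in $B_{4r}$, then
\[
\Per(E(u);B_r')\le \frac{C(n,\beta)}{r^{3}}\int_{B_{3r}}|y|^\beta u^2\,dx .
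\]
\end{theorem}

The idea is as follows. Translate $u$ horizontally by a distance $t$ inside a
ball, and let $v$ be the minimum of $u$ and this translate. Then
$\J(v)=\J(u)+O(t^2)$. So if $v$ has lost an area $V$ of positive phase, its
Dirichlet energy has increased by $V+O(t^2)$. Now multiply $v$ by $1-t$ in the
ball, with a cut-off outside. This does not change the positive phase, and it
recovers a fraction of about $2t$ of the added Dirichlet energy at a cost of
$O(t^2)$. Minimality forces $tV\le Ct^2$, and $V\le Ct$ is the perimeter bound.

Taking the minimum with a cut-off translate is a device of Savin and Valdinoci
\cite{SV}, used for planar thin cones in \cite{DS,EKPSS}. Cinti, Serra and
Valdinoci \cite{CSV} derived $BV$ estimates for nonlocal minimal surfaces from
it, exploiting the nonlocal interaction term in their energy. As far as we know,
its combination with the factor $1-t$ is new.

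The dependence on $u$ is removed by summing the errors of harmonic replacements
over dyadic scales, in the manner of Campanato (compare \cite{RW1}). Parts 2 and
3 of Theorem \ref{theoMain} follow the scheme of Federer and Weiss \cite{Weiss},
as in \cite{DS,EKPSS}, and we claim no new idea there. Since part 1 no longer
rests on them, they need only weak compactness of the blow-ups of one fixed
minimizer. Density estimates, strong convergence of the energies, the covering
iterations and the potential theory of \cite{EKPSS} all drop out.

Apart from textbook material, we quote results from \cite{CRS}, \cite{Allen} and
\cite{DSS}, on which \cite{EKPSS} relies as well. Nothing proved in \cite{EKPSS}
or \cite{DS} is assumed. We do not treat the rectifiability of the singular set,
which is a separate theorem of \cite{EKPSS}.

Section \ref{secPrelim} states the quoted results, and Section \ref{secComp}
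computes the energy of two families of competitors. Section \ref{secPer} proves
Theorem \ref{theoPer} and the uniform bound. Section \ref{secBlow} deals with
blow-ups and flatness, and Section \ref{secCones} completes the proof of
Theorem \ref{theoMain}.

\subsubsection*{Notation}

All balls $B_r(z)\subset\R^{n+1}$ are centered on $\R^n$. We write
$B_r:=B_r(0)$ and $B'_r(z):=B_r(z)\cap\R^n$. The domain $\Omega$ is a ball or
$\R^{n+1}$. We set $\alpha:=(1-\beta)/2$ and
\[
d\omega:=|y|^\beta dx,\qquad D(v,\Omega):=\int_\Omega|\nabla v|^2d\omega,\qquad
\cL v:=\dive(|y|^\beta\nabla v).
\]
Solutions, subsolutions ($\cL v\ge0$) and supersolutions refer to $\cL$, in the
weak sense. The \emph{thin zero set} of $v$ is $Z(v):=\{y=0,\ v=0\}$. In Section
\ref{secPer} the constants $C$ depend only on $n$ and $\beta$. In Sections
\ref{secBlow} and \ref{secCones} they may depend on the functions at hand.

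\section{Preliminaries}\label{secPrelim}

Let $\HH^\beta(\Omega)$ be the set of even, non-negative functions $v$ with
$v,\nabla v\in L^2(\Omega,\omega)$.

\begin{definition}
A function $u\in\HH^\beta_{\rm loc}(\Omega)$ is a \emph{minimizer} in $\Omega$
if $\J(u,B)\le\J(v,B)$ for every ball $B\Subset\Omega$ and every
$v\in\HH^\beta(B)$ with the same trace as $u$ on $\partial B$. It is
\emph{global} if $\Omega=\R^{n+1}$. A \emph{cone} is a global minimizer which is
homogeneous of degree $\alpha$ and has $0\in F(u)$.
\end{definition}

The rescalings $\rho^{-\alpha}u(z+\rho\,\cdot)$, $z\in\R^n$, of a minimizer are
minimizers, because both terms of $\J$ scale like $\rho^n$.

We use the standard theory of $\cL$ from \cite{FKS,HKM}: the Poincar\'e
inequality, solvability of the Dirichlet problem, the weak and strong maximum
principles, and the bound
\begin{equation}\label{eqSup}
\sup_{B_{\theta r}}v\le C(n,\beta,\theta)\fint_{B_r}v\,d\omega
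\qquad(0<\theta<1)
\end{equation}
for non-negative subsolutions in $B_r$. If $h$ is a solution in $B_r$, testing
the equation with radial functions gives the mean value property:
$\fint_{B_\rho}h\,d\omega$ does not depend on $\rho\le r$.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and Proposition 3.3]{CRS}}]
\label{theoCRS}
Let $u$ be a minimizer in $\Omega$.
\begin{enumerate}[P1:]
\item $u\in C^{0,\alpha}_{\rm loc}(\Omega)$.
\item For each $x_0\in F(u)$ there are $c,r_0>0$ such that
$\sup_{B'_r(z)}u\ge cr^\alpha$ whenever
$z\in\overline{E(u)}\cap B'_{r_0}(x_0)$ and $0<r\le r_0$.
\end{enumerate}
\end{theorem}

The constants here may depend on $u$ and $x_0$. The results of \cite{CRS} give
P2 for $z\in F(u)$, and give $u(z)\ge c\dist(z,F(u))^\alpha$ for $z\in E(u)$.
Our formulation follows from the first fact if $B'_{r/2}(z)$ meets $F(u)$, and
from the second otherwise.

A minimizer is a subsolution in $\Omega$ and a solution in
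$\Omega\setminus Z(u)$. Indeed, let $\varphi$ be an even test function with
$\varphi\le0$ on $Z(u)$. Then $E((u+t\varphi)_+)\subset E(u)$ for $t>0$, so
minimality gives $\int\nabla u\cdot\nabla\varphi\,d\omega\ge0$.

\begin{theorem}[Monotonicity formula, {\cite[Theorem 4.3]{Allen}}]
\label{theoAllen}
Let $u$ be a minimizer in $B_R$ with $0\in F(u)$, and let
$\Psi(r):=r^{-n}\J(u,B_r)-\alpha r^{-n-1}\int_{\partial B_r}|y|^\beta u^2\,
d\mathcal H^n$. For $0<\tau<\sigma<R$,
\[
\Psi(\sigma)-\Psi(\tau)=2\int_{B_\sigma\setminus B_\tau}
\frac{|\alpha u-x\cdot\nabla u|^2}{|x|^{n+2}}\,d\omega .
\]
\end{theorem}

The last quoted result concerns viscosity solutions. For a unit vector
$\nu\in\R^n$ put
\[
U(t,y):=\Big(\frac{t+\sqrt{t^2+y^2}}2\Big)^{\alpha},\qquad
U^\nu(x):=U(x'\cdot\nu,y).
\]
Away from $\{t\le0,\ y=0\}$ the function $U$ is smooth, and satisfies $\cL U=0$
and $U_t=\alpha U/\sqrt{t^2+y^2}$.

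Following \cite[Definitions 2.2, 2.3 and Remark 2.5]{DSS}, a \emph{strict
comparison subsolution} is a continuous, even function $v\ge0$, of class $C^2$
where it is positive, such that:
\begin{enumerate}[a)]
\item $\cL v\ge0$ in $\{y\ne0\}$;
\item $F(v)$ is $C^2$, and $v(x)=aU^\nu(x-z)+o(|x-z|^\alpha)$ at each
$z\in F(v)$, where $a\ge1$ and $\nu$ is the normal pointing into $E(v)$;
\item the inequality in a) is strict, or $a>1$.
\end{enumerate}
For \emph{strict comparison supersolutions} the inequalities for $\cL v$ and $a$
are reversed. A continuous, even function $g\ge0$ is a \emph{viscosity solution}
if $\cL g=0$ off $Z(g)$ and no strict comparison subsolution (supersolution) $v$
touches $g$ from below (above) at a common free boundary point of $v$ and $g$.

A set $E\subset\R^n$ is \emph{$\epsilon$-flat} in $B'_r(z)$ if, for some unit
vector $\nu$, we have inside that ball
\[
\{(x'-z)\cdot\nu>\epsilon r\}\subset E\subset\{(x'-z)\cdot\nu>-\epsilon r\}.
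\]

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.8]{DSS}}]\label{theoDSS}
\mbox{}
\begin{enumerate}[(i)]
\item There are $\bar\epsilon,\gamma\in(0,1)$, depending only on $n$ and
$\beta$, with the following property. If $g$ is a viscosity solution in $B_1$
and $E(g)$ is $\bar\epsilon$-flat in $B'_1$, then in $B'_{1/2}$ the set $E(g)$
is the region above a $C^{1,\gamma}$ graph.
\item Let $g\in C^{0,\alpha}(B_1)$ be even and non-negative, with $\cL g=0$ off
$Z(g)$ and $0\in F(g)$. If $B'_R(R\nu)\subset E(g)$ or
$B'_R(-R\nu)\subset Z(g)$ for some $R>0$ and some unit vector $\nu$, then
$g=aU^\nu+o(|x|^\alpha)$ for some $a\ge0$.
\end{enumerate}
\end{theorem}

\section{Two families of competitors}\label{secComp}

In this section $u$ is a minimizer in $\Omega$, and $B\Subset\Omega$ is a ball.

\begin{lemma}[Multiplication by a cut-off]\label{lemOuter}
For every even $\psi\in C_c^\infty(B)$,
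\begin{equation}\label{eqOuter}
D(\psi u,B)=\int_B u^2|\nabla\psi|^2d\omega=D((1-\psi)u,B)-D(u,B).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi\in C_c^\infty(B)$ is even and $|t|$ is small, then $(1+t\varphi)u$
has the same positive phase as $u$. Hence
$\int\nabla u\cdot\nabla(\varphi u)\,d\omega=0$. Now integrate the identity
$|\nabla(\eta u)|^2=u^2|\nabla\eta|^2+\nabla u\cdot\nabla(\eta^2u)$ with
$\eta=\psi$ and with $\eta=1-\psi$.
\end{proof}

The first equality contains the Caccioppoli inequality.

Next fix a unit vector $e\in\R^n$ and an even $\phi\in C_c^\infty(B)$. For
$|t|\,\|\nabla\phi\|_\infty\le1/2$, the map $\Phi_t(x):=x+t\phi(x)e$ is a
diffeomorphism which preserves $y$ and is the identity outside the support of
$\phi$. Put $u_t:=u\circ\Phi_t^{-1}$.

\begin{lemma}[Cut-off translations]\label{lemInner}
We have
\begin{equation}\label{eqStat}
\int_B\big(|\nabla u|^2\partial_e\phi
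-2\partial_eu\,\nabla u\cdot\nabla\phi\big)\,d\omega
+\int_{E(u)}\partial_e\phi\,dm=0
\end{equation}
and
\begin{equation}\label{eqMin}
\J(\min\{u,u_t\},B)\le\J(u,B)+2t^2\int_B|\nabla u|^2|\nabla\phi|^2d\omega .
\end{equation}
\end{lemma}

\begin{proof}
The Jacobian of $\Phi_t$ is $1+t\partial_e\phi\ge1/2$, both in $\R^{n+1}$ and in
$\R^n$. By the chain rule,
\[
(\nabla u_t)\circ\Phi_t=\nabla u-\frac{t\,\partial_eu}{1+t\partial_e\phi}\nabla\phi .
\]
Let $A$ be the left-hand side of \eqref{eqStat}. Changing variables gives the
exact formula
\[
\J(u_t,B)=\J(u,B)+tA
+t^2\int_B\frac{(\partial_eu)^2|\nabla\phi|^2}{1+t\partial_e\phi}\,d\omega .
\]
Since $t$ can have either sign, minimality forces $A=0$. Finally,
\[
\J(\min\{u,u_t\},B)+\J(\max\{u,u_t\},B)=\J(u,B)+\J(u_t,B)
\]
and $\J(\max\{u,u_t\},B)\ge\J(u,B)$. This proves \eqref{eqMin}.
\end{proof}

\section{Finite perimeter and uniform bounds}\label{secPer}

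\subsection{The perimeter estimate}

\begin{proof}[Proof of Theorem \ref{theoPer}]
By scaling we may take $r=1$. All energies are computed in $B_3$ unless another
ball is indicated, and $N:=\int_{B_3}u^2d\omega$. Fix even functions
$\phi\in C_c^\infty(B_2)$ and $\psi\in C_c^\infty(B_3)$ with values in $[0,1]$,
such that $\phi=1$ on $B_{3/2}$ and $\psi=1$ on $B_2$. By \eqref{eqOuter},
$D(u,B_2)\le CN$.

For a unit vector $e\in\R^n$ and small $t>0$, set
\[
v:=\min\{u,u_t\},\qquad V:=m(E(u)\setminus E(v)).
\]
Since $E(v)\subset E(u)$, inequality \eqref{eqMin} says that
\begin{equation}\label{eqExcess}
D(v)-D(u)\le V+CNt^2 .
\end{equation}
Our competitor is
\[
w:=(1-t\psi)\,v .
\]
The functions $w$ and $(1-t\psi)u$ agree outside $B_2$. In $B_2$ they equal
$(1-t)v$ and $(1-t)u$, respectively. Therefore, by \eqref{eqOuter} and
\eqref{eqExcess},
\[
D(w)=D((1-t\psi)u)+(1-t)^2\big(D(v)-D(u)\big)\le D(u)+(1-t)^2V+CNt^2 .
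\]
Since $E(w)=E(v)$, minimality gives
\[
0\le\J(w)-\J(u)\le(1-t)^2V-V+CNt^2\le-tV+CNt^2 .
\]
Thus $V\le CNt$.

Let $\chi$ be the indicator function of $E(u)$. In $B_{5/4}$ we have
$u_t=u(\cdot-te)$, so
\[
\int_{B'_{5/4}}\big(\chi-\chi(\cdot-te)\big)_+\,dm\le V\le CNt .
\]
The same bound for $-e$, translated by $te$, controls the negative part on
$B'_1$. Hence $\|\chi-\chi(\cdot-te)\|_{L^1(B'_1)}\le CNt$. Dividing by $t$ and
letting $t\to0$, we see that $\partial_e\chi$ is a measure of total variation at
most $CN$ in $B'_1$, for every $e$.
\end{proof}

\subsection{Uniform growth from a free boundary point}

\begin{lemma}\label{lemGrowth}
If $u$ is a minimizer in $B_1$ and $u(0)=0$, then
$M(r):=\fint_{B_r}u\,d\omega\le Cr^\alpha$ for $0<r<1$.
\end{lemma}

\begin{proof}
Let $h$ be the solution in $B_r$ with the boundary values of $u$. It is even and
non-negative, so minimality gives
\[
D(u-h,B_r)=D(u,B_r)-D(h,B_r)\le m(B'_r)=Cr^n .
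\]
Since $\omega(B_r)=Cr^{n+2-2\alpha}$, the Poincar\'e and Cauchy--Schwarz
inequalities yield $\fint_{B_r}|u-h|\,d\omega\le Cr^\alpha$. The function $h$
has the same mean on $B_r$ and on $B_{r/2}$. Consequently
\[
|M(r)-M(r/2)|\le Cr^\alpha .
\]
Sum this over the radii $2^{-j}r$, and use that $M(\rho)\to u(0)=0$ as
$\rho\to0$.
\end{proof}

Let $u$ be as in Theorem \ref{theoMain}, and let $\theta<1$. By Lemma
\ref{lemGrowth} and \eqref{eqSup}, $u\le C(n,\beta,\theta)$ in
$B_{(3+\theta)/4}$. Cover $B'_\theta$ by a controlled number of balls of radius
$(1-\theta)/4$ centered in $B'_\theta$, and apply Theorem \ref{theoPer} in each.
We obtain
\begin{equation}\label{eqUniform}
\Per(E(u);B'_\theta)\le C(n,\beta,\theta).
\end{equation}

\section{Blow-ups and flatness}\label{secBlow}

\subsection{Compactness}

\begin{lemma}\label{lemBlow}
Let $u$ be a minimizer, $x_0\in F(u)$ and $\rho_k\searrow0$. A subsequence of
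$u_k:=\rho_k^{-\alpha}u(x_0+\rho_k\,\cdot)$ converges locally uniformly to a
cone $u_0$, called a \emph{blow-up} of $u$ at $x_0$. Along this subsequence,
\begin{equation}\label{eqPhase}
\text{every limit point of a sequence } z_k\in\overline{E(u_k)}
\text{ belongs to }\overline{E(u_0)} .
\end{equation}
\end{lemma}

\begin{proof}
By P1 and \eqref{eqOuter}, the $u_k$ are locally bounded in $C^{0,\alpha}$ and
in $\HH^\beta$. So a subsequence converges to some $u_0$ locally uniformly, with
gradients converging weakly in $L^2_{\rm loc}(\omega)$. By P2, if
$z_k\in\overline{E(u_k)}$ is a bounded sequence and $r>0$, then
$\sup_{B'_r(z_k)}u_k\ge cr^\alpha$ for large $k$. This gives \eqref{eqPhase},
and in particular $0\in F(u_0)$.

The function $\Psi$ centered at $x_0$ is nondecreasing, and by P1 it is bounded
below near $0$. Hence $\Psi(\rho_k\sigma)-\Psi(\rho_k\tau)\to0$ for all
$0<\tau<\sigma$. By Theorem \ref{theoAllen},
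$\alpha u_k-x\cdot\nabla u_k\to0$ in $L^2(\omega)$ on every annulus. Thus $u_0$
is homogeneous of degree $\alpha$.

To prove minimality, let $v$ be a competitor for $u_0$ in $B_R$, extended by
$u_0$ outside $B_R$. Let $B:=B_{R+\delta}$ with $0<\delta<1$, and take an even
$\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B_R$. Put
$g_k:=u_k-u_0$ and $v_k:=v+(1-\eta)g_k$. This is a competitor for $u_k$ in $B$,
equal to $v$ in $B_R$. Since $g_k\to0$ uniformly and
$\nabla g_k\rightharpoonup0$ in $B$,
\[
D(v_k,B)-D(u_k,B)=D(v,B_R)-D(u_0,B_R)
+\int_B\big((1-\eta)^2-1\big)|\nabla g_k|^2d\omega+o(1),
\]
and the integral is non-positive. Moreover,
\[
m(E(v_k)\cap B)\le m(E(v)\cap B_R)+C\delta,\qquad
\liminf_k m(E(u_k)\cap B)\ge m(E(u_0)\cap B_R),
\]
the latter by Fatou's lemma. The minimality of $u_k$ now gives
$\J(u_0,B_R)\le\J(v,B_R)+C\delta$, and we let $\delta\to0$.
\end{proof}

\subsection{$\epsilon$-regularity for minimizers}

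To apply Theorem \ref{theoDSS}(i) we need the following known fact. The first
two paragraphs of the proof follow \cite[Section 3]{DS}. The barrier in the last
two is adapted from \cite[Section 4]{DSS}.

\begin{proposition}\label{propoVisc}
There is $c_0=c_0(n,\beta)>0$ such that $u/c_0$ is a viscosity solution for
every minimizer $u$.
\end{proposition}

\begin{proof}
Suppose that $cU^\nu$ is a global minimizer, with $c>0$. Apply \eqref{eqStat}
with $e=\nu$ and a fixed radial $\phi\ge0$ with $\phi(0)>0$. The result has the
form $c^2A_1+A_2=0$, where $A_1$ and $A_2\ne0$ do not depend on $c$ or $\nu$. So
there is at most one such $c$. Call it $c_0$ (if there were none, any value
would do), and set $g:=u/c_0$.

Suppose that a strict comparison subsolution $v$ touches $g$ from below at
$0\in F(v)\cap F(g)$, or that a strict comparison supersolution $v$ touches it
there from above. Let $\nu$ be the inner normal of $E(v)$ at $0$. In the first
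case a small interior tangent ball of $E(v)$ lies in $E(u)$. In the second, a
small exterior tangent ball lies in $Z(u)$. By Theorem \ref{theoDSS}(ii),
$u=cU^\nu+o(|x|^\alpha)$ for some $c\ge0$. By Lemma \ref{lemBlow}, $cU^\nu$ is a
cone, so $c=c_0$. Comparing the expansions of $g$ and $v$, we find $a=1$. Hence
the differential inequality for $v$ is strict, and
\begin{equation}\label{eqSmall}
h:=|g-v|=o(|x|^\alpha).
\end{equation}

We contradict \eqref{eqSmall} by a Hopf argument. For small $r$, the function
$h$ is a supersolution in the connected open set $G:=B_r\setminus Z(v)$. Indeed,
the inequality for $v$ holds across $E(v)$ because $v$ is even and $C^2$ there,
while $g$ is a solution in $G$ in the first case and a subsolution in the
second. By strictness $h\not\equiv0$, so $h>0$ in $G$. Choose $R<r/2$ such that
$\overline{B'_R(R\nu)}\setminus\{0\}\subset E(v)$, and define
\[
t:=R-|x'-R\nu|,\qquad b:=(1+Kt)\,U(t,y),\qquad \rho:=\frac{\alpha R}{4n}.
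\]
The open set $O:=B_\rho\setminus\{t\le0,\ y=0\}$ is contained in $G$. In $O$ we
have $\sqrt{t^2+y^2}\le|x|<\rho$, and for every $K\ge2n/R$,
\[
|y|^{-\beta}\cL b
=U_t\Big[2K-\frac{n-1}{R-t}\Big(1+Kt+\frac K\alpha\sqrt{t^2+y^2}\Big)\Big]
\ge U_t\Big[K-\frac{2n}R\Big]\ge0 .
\]

The compact set $\partial B'_\rho\cap\{t\ge0\}$ lies in the open set $E(v)$. So
for large $K$ the compact set $\partial B_\rho\cap\{t\ge-1/K\}$ lies in $G$, and
$h$ has a positive minimum on it. On the rest of $\partial O$ we have $b\le0$.
Therefore $h\ge\varepsilon b$ on $\partial O$ for some $\varepsilon>0$, and then
in $O$ by the maximum principle. In particular
$h(\tau\nu,0)\ge\varepsilon\tau^\alpha$ for small $\tau>0$, contrary to
\eqref{eqSmall}.
\end{proof}

Combining this with Theorem \ref{theoDSS}(i), we obtain for every minimizer $u$
in $B_r(z)$ with $z\in F(u)$:
\begin{equation}\label{eqFlat}
E(u)\text{ is $\bar\epsilon$-flat in }B'_r(z)\ \Longrightarrow\
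z\in\mathcal R(u)\text{ and $F(u)$ is $C^{1,\gamma}$ near }z .
\end{equation}

\begin{lemma}[Singular points persist]\label{lemPersist}
Let $u_k\to u_0$ be as in Lemma \ref{lemBlow}. Every limit point $z$ of a
sequence $z_k\in\Sigma(u_k)$ belongs to $\Sigma(u_0)$.
\end{lemma}

\begin{proof}
We may assume that $z_k\to z$. Then $u_0(z)=0$, so $z\in F(u_0)$ by
\eqref{eqPhase}. Suppose that $z$ is regular. For small $r$, the set $E(u_0)$ is
$\bar\epsilon/8$-flat in $B'_{2r}(z)$ in some direction $\nu$. Consider the
compact sets
\[
K^\pm:=\big\{x'\in\overline{B'_{3r/2}(z)}:\ \pm(x'-z)\cdot\nu\ge\bar\epsilon r/2\big\}.
\]
For large $k$ we have $K^+\subset E(u_k)$ by uniform convergence, and
$K^-\cap E(u_k)=\emptyset$ by \eqref{eqPhase}. So $E(u_k)$ is
$\bar\epsilon$-flat in $B'_r(z_k)$, and $z_k$ is regular by \eqref{eqFlat}. This
is a contradiction.
\end{proof}

\section{The singular set}\label{secCones}

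\subsection{Cones in $\R^{2+1}$}

The next result is the argument of \cite{SV} and \cite[Theorem 5.5]{DS}. The
energy estimate that it needs is already contained in \eqref{eqMin}.

\begin{proposition}\label{propoCones}
Let $u$ be a cone which depends only on $y$ and on at most two of the variables
$x'$. Then $E(u)$ is a half-space, so $\Sigma(u)=\emptyset$.
\end{proposition}

\begin{proof}
We first reduce to $n\le2$. If $u$ does not depend on $x_n$, then its
restriction $\bar u$ to $\{x_n=0\}$ is a cone in one dimension less. Indeed,
suppose that a competitor $\bar v$ lowers the energy of $\bar u$ by $\delta>0$.
Let $\eta(x_n)\in[0,1]$ be $1$-Lipschitz, equal to $1$ for $|x_n|\le L$ and to
$0$ for $|x_n|\ge L+1$. Then $(1-\eta)u+\eta\bar v$ lowers the energy of $u$ by
at least $2L\delta-C$, with $C$ independent of $L$. This is impossible for large
$L$.

Now let $n=2$. The function $u$ is smooth in $\{y>0\}$, and we choose a unit
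vector $e\in\R^2$ with $\partial_eu(0,1)=0$. Fix a smooth function $\zeta$ with
$\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For large $R$ let
$\phi(x):=\zeta(\log|x|/\log R)$. By homogeneity $D(u,B_r)=Cr^2$, so
\[
\int|\nabla u|^2|\nabla\phi|^2d\omega
\le\frac C{(\log R)^2}\int_R^{R^2}\frac{dr}r=\frac C{\log R}.
\]
Apply \eqref{eqMin} with $t=1$ in $B_{2R^2}$. It produces a competitor $w_R$ for
$u$, with energy at most $\J(u,B_{2R^2})+C/\log R$, which coincides in $B_{R-1}$
with
\[
w:=\min\{u,u(\cdot-e)\}.
\]
It follows that $w$ is a global minimizer. Otherwise a fixed improvement of $w$,
pasted into $w_R$, would have less energy than $u$ for large $R$.

Thus $u-w$ is a non-negative solution in $\{y>0\}$, and it is either identically
zero or everywhere positive there. In both cases $u-u(\cdot-e)$ has only one
sign. By homogeneity $u-u(\cdot-\tau e)$ has the same sign for every $\tau>0$,
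and hence so does $\partial_eu$. But $\partial_eu$ is a solution in $\{y>0\}$
which vanishes at $(0,1)$. So $\partial_eu\equiv0$.

For $n=1$ and for $n=2$ we now have
$u(x',0)=a_+(x'\cdot\nu)_+^\alpha+a_-(x'\cdot\nu)_-^\alpha$, with $\nu$ a unit
vector and $a_\pm\ge0$. The coefficients are not both zero, since $0\in F(u)$.
If both were positive, $E(u)$ would have full measure. Then $u$ would minimize
$D$ and be a solution in all of $\R^{n+1}$, which contradicts the strong maximum
principle because $u(0)=0$.
\end{proof}

\subsection{Dimension reduction}

\begin{lemma}\label{lemSplit}
Let $u$ be a cone invariant under translations along a subspace $H\subset\R^n$,
and let $z\in F(u)\setminus H$. Every blow-up of $u$ at $z$ is invariant along
$H+\R z$.
\end{lemma}

\begin{proof}
The rescalings $u_k=\rho_k^{-\alpha}u(z+\rho_k\,\cdot)$ are invariant along $H$.
For $\tau\in\R$ and large $k$, homogeneity gives
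$u_k(x+\tau z)=(1+\tau\rho_k)^\alpha\,u_k\big(x/(1+\tau\rho_k)\big)$. Let
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
\emph{Part 2.} The set $\mathcal R(u)$ is open in $F(u)$ by definition. At a
regular point $E(u)$ is $\bar\epsilon$-flat at small scales, so $F(u)$ is
$C^{1,\gamma}$ nearby by \eqref{eqFlat}. Take $s:=\gamma/2$. In a small enough
neighborhood, the graph over the tangent plane has $C^{1,s}$ norm at most $1$.

\emph{Part 3.} By Lemma \ref{lemPersist}, every blow-up at a singular point is
singular at the origin. For $n\le2$, Proposition \ref{propoCones} therefore
gives $\Sigma(u)=\emptyset$.

Let $n=3$, and suppose that singular points $z_k\ne z$ converge to $z\in B'_1$.
Blow up at $z$ with $\rho_k=|z_k-z|$. By Lemma \ref{lemPersist} we get a cone
with a singular point on the unit sphere. A second blow-up at that point gives a
singular cone which is invariant along a line, by Lemma \ref{lemSplit}. This
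contradicts Proposition \ref{propoCones}.

Finally, let $n\ge3$ and $d>n-3$. Suppose that $v$ is a minimizer with
$\mathcal H^d(\Sigma(v))>0$, and that $H\subset\R^n$ is a subspace of dimension
at most $n-3$. We claim that some blow-up $v_0$ of $v$ at a point of
$\Sigma(v)\setminus H$ has $\mathcal H^d(\Sigma(v_0))>0$.

For $\mathcal H^d$-almost every point $z$ of a set $S$, the Hausdorff content
satisfies $\limsup_{\rho\to0}\rho^{-d}\mathcal H^d_\infty(S\cap B'_\rho(z))>0$;
see \cite[Chapter 11]{Giusti}. Since $\mathcal H^d(H)=0$, there is a blow-up
sequence $v_k\to v_0$ at a point of $\Sigma(v)\setminus H$ with
$\mathcal H^d_\infty(\Sigma(v_k)\cap B'_1)\ge c>0$. By Lemma \ref{lemPersist},
every open set containing $\Sigma(v_0)\cap\overline{B'_1}$ contains
$\Sigma(v_k)\cap B'_1$ for large $k$. Hence
$\mathcal H^d_\infty(\Sigma(v_0))>0$, which proves the claim.

If $\mathcal H^d(\Sigma(u))>0$, apply the claim once to obtain a cone, and then
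$n-2$ more times. By Lemma \ref{lemSplit} each of these further steps adds a
direction of invariance. We reach a cone with non-empty singular set which is
invariant along a subspace of dimension $n-2$, contradicting Proposition
\ref{propoCones}. So $\dim_{\mathcal H}\Sigma(u)\le n-3$.

\emph{Part 1.} The perimeter bound is \eqref{eqUniform}. The reduced boundary of
$E(u)$ lies between $\mathcal R(u)$ and $F(u)$, and
$\mathcal H^{n-1}(\Sigma(u))=0$ by part 3. Hence
$\mathcal H^{n-1}(F(u)\cap B'_\theta)=\Per(E(u);B'_\theta)$.
\end{proof}

\end{document}
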